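\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[scale=.74,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\LM}{L^2(M^{-1})}
\newcommand{\finf}{f_\infty}
\newcommand{\rinf}{\rho_\infty}
\newcommand{\pinf}{\phi_\infty}
\newcommand{\Einf}{E_\infty}
\newcommand{\tref}{t_{\mathrm{ref}}}
\newcommand{\fref}{f_{\mathrm{ref}}}
\newcommand{\rref}{\rho_{\mathrm{ref}}}
\newcommand{\ras}{\rho_{\mathrm{as}}}
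\newcommand{\fFP}{f_{\mathrm{FP}}}

\title[Vlasov-Poisson-Fokker-Planck by velocity averaging]{Relaxation for the Vlasov-Poisson-Fokker-Planck system by velocity averaging: one proof for all collisional regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Herda and Rodrigues on the two-dimensional Vlasov-Poisson-Fokker-Planck system with inhomogeneous background: global well-posedness for weighted $L^2$ data, exponential relaxation and stability at rate $\min(\tau,\tau^{-1})$ for every mean free path $\tau$, and the limits as $\tau\to0$. No hypocoercive functional is used. The basic energy inequality is combined with one bound on the macroscopic density, obtained from an explicit test function and Plancherel's theorem. Small and large $\tau$ are treated together. The condition on the Debye length for large $\tau$ improves from $\delta\gtrsim\tau^{7/15+\varepsilon}$ to $\delta\gtrsim\tau^{1/3}$, and the background need only lie in $L^p$, $p>2$.
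\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider charged particles on the torus $\T^2=\R^2/\Z^2$, in contact with a thermal bath and neutralized by a fixed density $\rho_*(x)$. Their distribution function $f(t,x,v)$, $v\in\R^2$, solves the Vlasov-Poisson-Fokker-Planck system
\begin{equation}\label{VPFP}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf-\nabla_x\phi\cdot\nabla_vf=\frac1\tau\Div_v(vf+\nabla_vf),\qquad f(0)=f_0,\\
&-\delta^2\Delta_x\phi=\rho-\rho_*,\qquad \rho=\int_{\R^2}f\dd v,
\end{aligned}
\right.
\end{equation}
where $\tau>0$ is the mean free path and $\delta>0$ the Debye length. Throughout,
\[
\rho_*\in L^p(\T^2)\ \text{ for some }p>2,\qquad \int_{\T^2}\rho_*=1,
\]
and $C$, $K$, $\theta$, $\delta_0$ denote positive constants that depend only on $p$ and $\|\rho_*\|_{L^p}$. Solutions are measured in the norm
\[
\|f\|_{\LM}^2=\iint\frac{|f|^2}{M}\dd x\dd v,\qquad M(v)=\frac1{2\pi}e^{-|v|^2/2}.
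\]
The equilibrium is $\finf=\rinf M$, where $\rinf=e^{-\pinf}$ and
\begin{equation}\label{PB}
-\delta^2\Delta_x\pinf=e^{-\pinf}-\rho_*.
\end{equation}
All we need to know about it is the following.

\begin{lemma}\label{l:PB}
There is $\delta_0\geq1$ such that, for $\delta\geq\delta_0$, Equation~\eqref{PB} has exactly one solution in $H^1(\T^2)$. With $\Einf=-\nabla_x\pinf$, it satisfies
\[
\int_{\T^2}\rinf=1,\qquad \tfrac12\leq\rinf\leq2,\qquad \|\Einf\|_{L^\infty}\leq C\delta^{-2}.
\]
\end{lemma}

For fixed $\tau$ and weak coupling, on the whole space with a confining potential, H\'erau and Thomann \cite{HT} derived exponential relaxation from hypoelliptic semigroup bounds. Herda and Rodrigues \cite{HR} then treated \eqref{VPFP} for all $\tau$, with explicit rates and an explicit lower bound on $\delta$. They use a time-weighted $H^1$ functional in the style of \cite{Vi}. Its three exponents are optimized against fifteen remainder terms, once for small $\tau$ and once for large $\tau$. Later works removed the weak-coupling assumption near equilibrium, again by means of modified norms. Addala, Dolbeault, Li and Tayeb \cite{ADLT} did so for the linearized system, uniformly as $\tau\to0$, and Toshpulatov \cite{To} and Gervais and Herda \cite{GH} for the nonlinear system at fixed $\tau$. For a constant background and $\tau\to\infty$, stability thresholds were found by Bedrossian \cite{Be}, for smooth data and a related collision operator, and by Zhao and Zi \cite{ZZ} for weighted $L^2$ data. The limit $\tau\to0$ is studied locally in time in \cite{PoS,EM,Bl}.

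Our purpose is to prove the three main theorems of \cite{HR} by an elementary argument.

\subsection*{Main results}

A \emph{weak solution} is a distributional solution of the Cauchy problem \eqref{VPFP} in $L^\infty_{loc}([0,\infty);\LM)$. We call it \emph{strong} if moreover
\[
f\in\cC(\R_+;\LM),\quad vf+\nabla_vf\in L^2(\R_+;\LM),\quad \nabla_x(\phi-\pinf)\in L^2(\R_+;L^\infty).
\]
Given $R_0\geq1$, a datum $f_0$ is \emph{admissible} if $\iint f_0=1$ and $\|f_0\|_{\LM}\leq R_0$.

\begin{theorem}[All collisional regimes]\label{t:main}
There exist $K$ and $\theta$ such that, whenever $\tau>0$, $R_0\geq1$ and
\begin{equation}\label{cond}
\delta\geq K\,R_0^{1/2}\,(1+\tau)^{1/3},
\end{equation}
the following holds.
\begin{itemize}
\item Every admissible $f_0$ generates exactly one weak solution $f$. This solution is strong and, for all $t\geq0$,
\[
\|f(t)-\finf\|_{\LM}\leq8\,\|f_0-\finf\|_{\LM}\,e^{-\theta\min(\tau,\tau^{-1})\,t}.
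\]
\item Solutions $f$, $g$ with admissible data $f_0$, $g_0$ satisfy, for all $t\geq0$,
\[
\|f(t)-g(t)\|_{\LM}\leq8\,\|f_0-g_0\|_{\LM}\,e^{-\theta\min(\tau,\tau^{-1})\,t}.
\]
\end{itemize}
\end{theorem}

Fix $\tau_0>0$. For $\tau\leq\tau_0$, Condition~\eqref{cond} follows from a lower bound on $\delta/R_0^{1/2}$ independent of $\tau$, and the rate is at least $\theta\min(1,\tau_0^{-2})\,\tau$. This gives \cite[Theorem~1.2]{HR}. For $\tau\geq\tau_0$, we have $(1+\tau)^{1/3}\leq c(\tau_0,\varepsilon)\,\tau^{7/15+\varepsilon}$, and the rate is at least $\theta\min(1,\tau_0^2)/\tau$. This gives \cite[Theorem~1.3]{HR}. Both of those theorems assume $\rho_*\in W^{1,p}$.

To describe the limit $\tau\to0$, let $\rho_0=\int f_0\dd v$ and consider
\begin{gather}
\partial_s\ras+\Div_x\big(\ras\,\delta^{-2}\nabla_x\Delta_x^{-1}(\ras-\rho_*)-\nabla_x\ras\big)=0,\qquad\ras(0)=\rho_0,\label{DD}\\
\partial_t\fFP=\Div_v(v\fFP+\nabla_v\fFP),\qquad\fFP(0)=f_0.\notag
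\end{gather}
The next result contains \cite[Theorem~1.4]{HR}.

\begin{theorem}[Diffusive limits]\label{t:limit}
Fix $R_0\geq1$, $\tau_0>0$, $\delta\geq KR_0^{1/2}(1+\tau_0)^{1/3}$ and an admissible $f_0$. Problem~\eqref{DD} has a unique solution in $L^\infty_{loc}(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$, and $\ras-\rinf\in\cC_b(\R_+;L^2)\cap L^2(\R_+;H^1)$. The solutions $f$ of \eqref{VPFP}, with $\tau\leq\tau_0$, satisfy
\begin{equation}\label{expansion}
\sup_{t\geq0}\big\|f(t)-(\ras(\tau t)-\rho_0)M-\fFP(t/\tau)\big\|_{\LM}\xrightarrow[\tau\to0]{}0.
\end{equation}
Moreover, given $\tref=\tref(\tau)$, set $\fref(t)=f(\tref\,t)$ and $\rref=\int\fref\dd v$. As $\tau\to0$, the following holds, with limits of $\fref$ taken in $\LM$.
\begin{itemize}
\item[\bf(i)] With $\theta_0=\theta\min(1,\tau_0^{-2})$,
\[
\|\fref(t)-\finf\|_{\LM}\leq8\,\|f_0-\finf\|_{\LM}\,e^{-\theta_0\tau\tref t}.
\]
If $\tau\tref\to\infty$, then $\fref\to\finf$ uniformly on compact subsets of $(0,\infty]$.
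\item[\bf(ii)] If $\tref=\tau^{-1}$, then $\rref\to\ras$ in $L^\infty(\R_+;L^2(\T^2))$ and
\[
\|\fref-\rref M\|_{L^2(\R_+;\LM)}\leq4\tau\,\|f_0-\finf\|_{\LM}.
\]
\item[\bf(iii)] If $\tau\tref\to0$ and $\tref/\tau\to\infty$, then $\fref\to\rho_0M$ uniformly on compact subsets of $(0,\infty)$.
\item[\bf(iv)] If $\tref=\tau$, then $\fref\to\fFP$ uniformly on compact subsets of $[0,\infty)$.
\item[\bf(v)] If $\tref/\tau\to0$, then $\fref\to f_0$ uniformly on compact subsets of $[0,\infty)$.
\end{itemize}
\end{theorem}

The ingredients have precedents. The change of unknown and the use of a contraction follow \cite{HR,HT}. The explicit force-free evolution was applied to this system by Bouchut \cite{Bo93}, and our formula \eqref{Duhamel} is the density equation of weakly collisional Landau damping; see \cite[Section~2]{Be}. The gain of half a derivative is that of averaging lemmas \cite{GLPS}. An $L^2_tH^{1/2}_x$ bound on the density is also central in \cite{ZZ}, the work closest to ours in this respect, where it is combined with a wave operator and weighted energies for $\rho_*\equiv1$. Adding a fictitious relaxation term to both sides of a kinetic equation is a known device in averaging theory \cite{PeS}. Passing from integrated to exponential decay goes back to Datko \cite{Da}, and a related route to hypocoercivity is taken in \cite{AAMN}.

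What we add is a form of the averaging estimate, Lemma~\ref{l:density}, that holds for every mean free path and has the same right-hand side as the energy inequality. It replaces both the hypocoercive and the hypoelliptic estimates. No result of \cite{HR} is used. The proofs in \cite{HR} also yield time-weighted $H^1$ bounds on $f$. These are not part of its theorems and we do not reprove them.

\subsection*{Perspectives}

\subsubsection*{Optimality} We do not know whether $1/3$ is optimal. For $\rho_*\equiv1$ the proof gives $1/4$ (Remark~\ref{r:flat}). The condition then reads $R_0\delta^{-2}\lesssim\tau^{-1/2}$, which is the scaling of the threshold in \cite{ZZ}.

\subsubsection*{Higher dimensions} Lemma~\ref{l:density} holds in any dimension. In dimension three, the bound \eqref{Poisson} below with $\alpha=1/2$ fails by a logarithm.

\subsection*{Outline}
Section~\ref{s:strategy} fixes notation and explains the argument. Lemma~\ref{l:PB} is proved in Section~\ref{s:PB}. Section~\ref{s:density} contains the averaging estimate, and Section~\ref{s:frozen} applies it to the equation with a given source. Theorems~\ref{t:main} and~\ref{t:limit} are proved in Sections~\ref{s:nonlinear} and~\ref{s:limit}.

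\section{Strategy}\label{s:strategy}

Let $\cH=L^2(\finf\dd x\dd v)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, and let $\cH_0=\{h\in\cH:\langle h,1\rangle=0\}$. Set
\[
A=\nabla_v,\qquad A^*=v-\nabla_v,\qquad B=v\cdot\nabla_x+\Einf\cdot\nabla_v,\qquad \Pi h=\int hM\dd v,
\]
and write $A^*A$ for $A^*\cdot A$. To $h\in\cH_0$ we attach
\[
n[h]=\rinf\Pi h,\qquad E[h]=\delta^{-2}\nabla_x\Delta_x^{-1}n[h],\qquad G[h]=(1+h)\,E[h].
\]
Then $f=\finf(1+h)$ solves \eqref{VPFP} if and only if
\begin{equation}\label{frozen}
\partial_th+Bh+\tau^{-1}A^*Ah=A^*\cdot G,\qquad h(0)=h_0,
\end{equation}
with $G=G[h]$. Since $\nabla_x\rinf=\rinf\Einf$, Equation~\eqref{frozen} may also be written, for $u=\rinf h$, as
\begin{equation}\label{flat}
\partial_tu+v\cdot\nabla_xu+\tau^{-1}A^*Au=A^*\cdot\big(\rinf(G+\Einf h)\big).
\end{equation}
By Lemma~\ref{l:PB},
\begin{equation}\label{equiv}
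\tfrac12\|h\|^2\leq\|\finf h\|_{\LM}^2\leq2\|h\|^2.
\end{equation}

The energy inequality for \eqref{frozen} controls $h$ in $L^\infty_t\cH$ and $Ah$ in $L^2_t\cH$. Two things are then missing. Decay requires $\Pi h$ in $L^2_t\cH$, and the nonlinear term requires $E[h]$ in $L^2_tL^\infty_x$. Both concern only the density, and both follow from a bound on $n[h]$ in $L^2_tH^{1/2}_x$. We get this bound from \eqref{flat}, one Fourier mode at a time. Spatial derivatives of $h$ never need to be estimated.

We write $\hat w_k=\int_{\T^2}we^{-ik\cdot x}\dd x$ for $k\in2\pi\Z^2$, and $\|n\|_{H^\alpha}^2=\sum_{k\neq0}|k|^{2\alpha}|\hat n_k|^2$ for mean-free $n$. Let $H=L^2(M\dd v)$, with norm $|\cdot|_M$, and $V=\{w\in H:Aw\in H\}$. Hermite polynomials of degree $d$ are eigenfunctions of $A^*A$ with eigenvalue $d$, whence
\begin{equation}\label{Gauss}
\|h-\Pi h\|\leq\|Ah\|.
\end{equation}
As $|A_j^*w|_M^2=|A_jw|_M^2+|w|_M^2$, the operators $A_j$, $A_j^*$ and $v_j=A_j+A_j^*$ are bounded from $V$ to $H$ and, by duality, from $H$ to $V'$. Finally, by a cut-off, test functions that grow polynomially in $v$, along with their derivatives, are allowed in weak formulations with respect to $M\dd v$.

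\section{The Poisson-Boltzmann equation}\label{s:PB}

\begin{proof}[Proof of Lemma~\ref{l:PB}]
The gradient of the Green function of $\T^2$ is $O(|x|^{-1})$, hence lies in $L^{p'}$. So $\Delta_x^{-1}$ is bounded from mean-free $L^p$ functions to $W^{1,\infty}$. On the unit ball of $L^\infty$, the map $\psi\mapsto e^{-\psi}/\int e^{-\psi}$ is bounded and Lipschitz with values in $L^\infty$. Therefore
\[
\psi\longmapsto-\delta^{-2}\Delta_x^{-1}\Big(\frac{e^{-\psi}}{\int e^{-\psi}}-\rho_*\Big)
\]
is a contraction of this ball for large $\delta$, and its fixed point satisfies $\|\psi\|_{W^{1,\infty}}\leq C\delta^{-2}$. Then $\pinf=\psi+\ln\int e^{-\psi}$ solves \eqref{PB} and has the stated properties if $\delta_0$ is large.

If $\phi_1,\phi_2\in H^1$ are two solutions, then $e^{-\phi_j}\in L^2$ by Trudinger's inequality, and
\[
\delta^2\int|\nabla_x(\phi_1-\phi_2)|^2=\int(e^{-\phi_1}-e^{-\phi_2})(\phi_1-\phi_2).
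\]
The right-hand side is negative unless $\phi_1=\phi_2$.
\end{proof}

\section{The macroscopic density}\label{s:density}

Any positive regularity of the density bounds the field. Indeed $\sum_{k\neq0}|k|^{-2-2\alpha}<\infty$ for $\alpha>0$, so that
\begin{equation}\label{Poisson}
\|E[h]\|_{L^\infty}\leq\delta^{-2}\sum_{k\neq0}|k|^{-1}\big|\widehat{n[h]}_k\big|\leq C_\alpha\,\delta^{-2}\,\|n[h]\|_{H^\alpha}.
\end{equation}
The following lemma supplies this regularity. Its mean free path $\sigma$ is arbitrary.

\begin{lemma}\label{l:density}
Let $\sigma>0$, $|k|\geq1$, $u_0\in H$ and $J\in L^2(0,T;H)$. If $u\in L^2(0,T;H)$ solves
\[
\partial_tu+ik\cdot v\,u+\sigma^{-1}A^*Au=A^*\cdot J,\qquad u(0)=u_0,
\]
then $n=\int uM\dd v$ satisfies, with an absolute constant $C$,
\[
|k|\int_0^T|n|^2\dd t\leq C(1+\sigma^{-1})\Big(|u_0|_M^2+\sigma\int_0^T|J|_M^2\dd t\Big).
\]
\end{lemma}

\begin{proof}
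Define
\[
a(t)=\sigma(1-e^{-t/\sigma}),\qquad b(t)=\frac{|k|^2}\sigma\int_0^ta^2,\qquad \chi(t,v)=e^{-ia(t)k\cdot v-b(t)}.
\]
We have $A\chi=-iak\chi$ and $A^*A\chi=(a^2|k|^2-iak\cdot v)\chi$. Since $a'=1-a/\sigma$, it follows that
\[
\partial_t\chi+ik\cdot v\,\chi+\sigma^{-1}A^*A\chi=0,\qquad\chi(0)=1.
\]
Hence $\frac{\mathrm d}{\mathrm ds}\int u(s)\chi(t-s)M\dd v=\int J(s)\cdot A\chi(t-s)M\dd v$. With $P_tw=\int e^{-ia(t)k\cdot v}wM\dd v$, this gives
\begin{equation}\label{Duhamel}
n(t)=e^{-b(t)}P_tu_0-i\int_0^ta(t-s)\,e^{-b(t-s)}\,k\cdot P_{t-s}J(s)\dd s.
\end{equation}
Now $\int_0^\infty|k|^2a^2e^{-b}=\sigma\int_0^\infty b'e^{-b}=\sigma$. By the Cauchy-Schwarz inequality,
\[
|n(t)|^2\leq2e^{-b(t)}|P_tu_0|^2+2\sigma\int_0^te^{-b(t-s)}|P_{t-s}J(s)|^2\dd s.
\]
After integrating in $t$ and applying Fubini's theorem, it remains to show that
\[
\int_0^\infty e^{-b(t)}|P_tw|^2\dd t\leq\Big(\frac C{|k|}+\frac4{\sigma|k|^2}\Big)|w|_M^2\qquad\text{for all }w\in H.
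\]
For $t\geq\sigma$ we have $a\geq\sigma/2$, hence $b'\geq\sigma|k|^2/4$. As $|P_tw|\leq|w|_M$, these times contribute at most the second term.

For $t\leq\sigma$ we have $a'\geq1/e$. Rotate velocities so that $k=(|k|,0)$. Then $P_tw$ is the Fourier transform of $W(v_1)=\int wM\dd v_2$ at the point $\xi=|k|a(t)$. Changing variable from $t$ to $\xi$ and using Plancherel's theorem,
\[
\int_0^\sigma|P_tw|^2\dd t\leq\frac{2\pi e}{|k|}\int_\R|W|^2\dd v_1\leq\frac{2\pi e}{|k|}\,|w|_M^2.
\]
The last step is the Cauchy-Schwarz inequality, with $\int M\dd v_2\leq1$.
\end{proof}

\section{Frozen equations}\label{s:frozen}

In this section $0<T\leq\infty$, $h_0\in\cH_0$ and $G\in L^2(0,T;\cH)$ are given, and
\[
S=\|h_0\|+\sqrt\tau\,\|G\|_{L^2(0,T;\cH)}.
\]
We begin with the energy inequality. It is classical (compare \cite[Appendix~A]{De}), and we include its justification for completeness.

\begin{lemma}\label{l:energy}
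Problem~\eqref{frozen} has exactly one distributional solution that is locally square integrable in time with values in $\cH$. We denote it by $h=\Lambda(h_0,G)$. It is continuous with values in $\cH_0$, and
\begin{equation}\label{energy}
\sup_{t<T}\|h(t)\|\leq S,\qquad\int_0^T\|Ah\|^2\dd t\leq\tau S^2.
\end{equation}
\end{lemma}

\begin{proof}
We may take $T<\infty$. By Young's inequality, \eqref{energy} follows from
\begin{equation}\label{identity}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|h\|^2+\tau^{-1}\|Ah\|^2=\langle G,Ah\rangle.
\end{equation}
The isometry $h\mapsto w=\rinf^{1/2}h$ from $\cH$ onto $L^2(\T^2;H)$ turns \eqref{frozen} into
\[
\partial_tw+v\cdot\nabla_xw+\tau^{-1}A^*Aw=\Sigma:=A^*\cdot(\rinf^{1/2}G)+\tfrac12\Einf\cdot(A^*-A)w.
\]
Here $v\cdot\nabla_x$ and $\Einf\cdot(A^*-A)$ are skew-symmetric. So the Fourier-Hermite Galerkin approximations satisfy \eqref{identity}, and a weak limit of them is a solution.

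Now let $w$ be any square integrable solution. Then $\Sigma\in L^2((0,T)\times\T^2;V')$, and each mode solves the parabolic equation
\[
(\partial_t+\tau^{-1}A^*A)\hat w_k=\hat\Sigma_k-ik\cdot v\,\hat w_k\in L^2(0,T;V').
\]
Expanding in Hermite polynomials shows that $\hat w_k\in\cC([0,T];H)\cap L^2(0,T;V)$ and
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}|\hat w_k|_M^2+\tau^{-1}|A\hat w_k|_M^2=\operatorname{Re}\langle\hat\Sigma_k,\hat w_k\rangle_{V',V}.
\]
This bounds $\hat w_k$ in those spaces by $\hat w_k(0)$ and $\hat\Sigma_k$, with a constant independent of $k$. Summing over $k$ gives continuity and \eqref{identity}, hence uniqueness. Testing \eqref{frozen} against $1$ shows that $h(t)\in\cH_0$.
\end{proof}

\begin{proposition}\label{p:linear}
If $\delta_0$ is large enough, then for all $\delta\geq\delta_0$ and $\tau>0$ the solution $h=\Lambda(h_0,G)$ satisfies
\begin{align}
\int_0^T\|h\|^2\dd t&\leq C(\tau+\tau^{-1})\,S^2,\label{L2}\\
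\tau\int_0^T\|E[h]\|_{L^\infty}^2\dd t&\leq C\Big(\frac{1+\tau}{\delta^4}+\frac{\tau^2}{\delta^6}\Big)S^2.\label{field}
\end{align}
\end{proposition}

\begin{proof}
We may again take $T<\infty$. Add $\delta^{-2}A^*Au$ to both sides of \eqref{flat}. This term has the same order as the stationary force, which is already in the source. We get
\[
\partial_tu+v\cdot\nabla_xu+\sigma^{-1}A^*Au=A^*\cdot J,\qquad
\frac1\sigma=\frac1\tau+\frac1{\delta^2},\qquad J=\rinf\big(G+\Einf h+\delta^{-2}Ah\big).
\]
Let $N^2=\int_0^T\|n[h]\|_{H^{1/2}}^2\dd t$. Summing Lemma~\ref{l:density} over $k\neq0$ and using Lemma~\ref{l:PB},
\[
N^2\leq C(1+\sigma^{-1})\Big(\|h_0\|^2+\sigma\int_0^T\|G\|^2\Big)+C\,\frac{1+\sigma}{\delta^4}\int_0^T\big(\|h\|^2+\|Ah\|^2\big)<\infty.
\]
On the other hand $n[h]$ is mean-free, so \eqref{Gauss} and \eqref{energy} give
\begin{equation}\label{micromacro}
\int_0^T\big(\|h\|^2+\|Ah\|^2\big)\leq C(N^2+\tau S^2).
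\end{equation}
Since $\sigma\leq\min(\tau,\delta^2)$ and $\delta\geq1$, we obtain
\[
N^2\leq C(1+\tau^{-1})S^2+C\delta^{-2}(N^2+\tau S^2).
\]
For $\delta_0$ large, independently of $\tau$, this yields $N^2\leq C(1+\tau^{-1}+\tau\delta^{-2})S^2$. Inserting this bound in \eqref{micromacro} proves \eqref{L2}. Inserting it in \eqref{Poisson} proves \eqref{field}.
\end{proof}

\begin{remark}\label{r:flat}
If $\rho_*\equiv1$, then $\Einf=0$ and one may take $\sigma=\tau$, $J=G$. The term $\tau^2\delta^{-6}$ disappears from \eqref{field}, and the proof below works with $(1+\tau)^{1/4}$ in \eqref{cond}.
\end{remark}

\section{From strong to evanescent collisions}\label{s:nonlinear}

\noindent{\bf Proof of Theorem~\ref{t:main}.}
Set $R=2R_0$. Admissible data satisfy $h_0\in\cH_0$ and $\|h_0\|^2=\|1+h_0\|^2-1\leq R^2$. For a time interval $I$, define
\[
\nrm h_I=\max\Big(\sup_{t\in I}\|h(t)\|,\ 10R\sqrt\tau\,\|E[h]\|_{L^2(I;L^\infty)}\Big).
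\]
We drop the index when $I=\R_+$. Under \eqref{cond}, the factor in front of $S^2$ in \eqref{field} is at most $CK^{-4}R_0^{-2}$. Choose $K\geq\delta_0$ so that this is at most $(10R)^{-2}$. Then, on any $I=[0,T)$,
\begin{equation}\label{lin}
\nrm{\Lambda(h_0,G)}_I\leq\|h_0\|+\sqrt\tau\,\|G\|_{L^2(I;\cH)}.
\end{equation}
Moreover $G[h]-G[g]=(1+h)E[h-g]+(h-g)E[g]$, so that on any $I$
\begin{equation}\label{bilin}
\sqrt\tau\,\|G[h]-G[g]\|_{L^2(I;\cH)}\leq\frac{1+\nrm h_I+\nrm g_I}{10R}\,\nrm{h-g}_I.
\end{equation}

\smallskip
\emph{Step 1, Existence.} On the complete metric space
\[
X=\{h\in\cC(\R_+;\cH_0):\nrm h\leq2R\},
\]
the fraction in \eqref{bilin} is at most $1/2$. Since $G[0]=0$, the map $h\mapsto\Lambda(h_0,G[h])$ sends $X$ into itself and is $\frac12$-Lipschitz. Its fixed point satisfies $\nrm h\leq2\|h_0\|$. By \eqref{energy}, it defines a strong solution.

\smallskip
\emph{Step 2, Exponential decay.} Let $h,g\in X$ be two solutions, the case $g=0$ being allowed, and let $w=h-g$. On $I=[t_0,\infty)$, the function $w$ solves \eqref{frozen} with datum $w(t_0)$ and source $G[h]-G[g]$. By \eqref{bilin} and \eqref{lin}, the corresponding quantity $S$ is finite and
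\[
S\leq\|w(t_0)\|+\tfrac12\nrm w_I\leq\|w(t_0)\|+\tfrac12S.
\]
Thus $S\leq2\|w(t_0)\|$. By \eqref{energy} and \eqref{L2}, for every $t_0\geq0$,
\[
\sup_{t\geq t_0}\|w(t)\|\leq2\|w(t_0)\|,\qquad\int_{t_0}^\infty\|w\|^2\dd t\leq C(\tau+\tau^{-1})\|w(t_0)\|^2.
\]
With this last constant, set $T=16C(\tau+\tau^{-1})$. Then
\[
\|w(t_0+T)\|^2\leq\frac4T\int_{t_0}^{t_0+T}\|w\|^2\dd t\leq\frac14\|w(t_0)\|^2.
\]
Iterating gives $\|w(t)\|\leq4\cdot2^{-t/T}\|w(0)\|$. By \eqref{equiv}, both decay estimates follow.

\smallskip
\emph{Step 3, Uniqueness.} Let $h$ be the solution of Step~1, and let $g\in L^\infty(0,T;\cH_0)$, $T<\infty$, correspond to any weak solution with the same datum. We first check that $E[g]\in L^2(0,T;L^\infty)$. The field $E[g]$ is bounded in $H^1\subset L^8$, and $L^{8/5}\subset H^{-1/4}$ on $\T^2$. Hence
\begin{equation}\label{rough}
\rinf(G[g]+\Einf g)\in L^\infty\big(0,T;L^2(M\dd v;H^{-1/4}_x)\big).
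\end{equation}
Apply Lemma~\ref{l:density} with $\sigma=\tau$ to the modes of \eqref{flat}, multiply by $|k|^{-1/2}$ and sum. This gives $n[g]\in L^2(0,T;H^{1/4})$, and \eqref{Poisson} proves the claim.

Consequently $G[g]\in L^2(0,T;\cH)$, and $g=\Lambda(h_0,G[g])$ is continuous. Let $[0,t_0]$ be the largest interval on which $g=h$, and suppose $t_0<T$. On a short interval $I$ starting at $t_0$ we have $\nrm g_I\leq3R$. Then \eqref{lin} and \eqref{bilin} give $\nrm{h-g}_I\leq\frac35\nrm{h-g}_I$. So $g=h$ on $I$, a contradiction.\qed

\begin{remark}
Though this is not used, the equation also holds almost everywhere. On bounded time intervals $a(t)\leq t$ and $b(t)\geq c|k|^2t^3$, with $c>0$ independent of $k$. Hence $|k|^{1/20}e^{-b}\lesssim t^{-3/40}$ and $|k|^{13/10}ae^{-b}\lesssim t^{-19/20}$. By \eqref{Duhamel} and \eqref{rough}, $n[h]$ is then locally bounded in $H^{1/20}$ for $t>0$, so the field is locally bounded. Thus $(\partial_t+v\cdot\nabla_x-\tau^{-1}\Delta_v)(\zeta f)\in L^2$ for every cut-off $\zeta$ supported in $t>0$. Now if a function and its image under this operator both lie in $L^2(\R^5)$, then so does its velocity Laplacian \cite{Bo02}. Therefore $\Delta_vf$ and $(\partial_t+v\cdot\nabla_x)f$ are locally square integrable for $t>0$.
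\end{remark}

\section{Asymptotic models in the diffusive regime}\label{s:limit}

For a function $m$ of the slow time $s$, write $m^\tau(t)=m(\tau t)$. Functions of $x$ alone are viewed as elements of $\cH$, and $D^*=-\nabla_x-\Einf$ is the adjoint of $\nabla_x$. The macroscopic counterpart of \eqref{frozen} is the parabolic problem
\begin{equation}\label{heat}
\partial_sm=D^*\cdot(F-\nabla_xm),\qquad m(0)=\Pi h_0,
\end{equation}
with $h_0\in\cH_0$ and $F\in L^2(\R_+\times\T^2)$. Problem~\eqref{DD} is the case $F=G[m]$, with $\ras=\rinf(1+m)$.

The unique variational solution of \eqref{heat} lies in $\cC(\R_+;\cH_0)$ and satisfies
\begin{equation}\label{heatenergy}
\|m(s)\|^2+\int_0^s\|\nabla_xm\|^2\leq\|\Pi h_0\|^2+\int_0^s\|F\|^2.
\end{equation}
By \eqref{Poisson} and Poincar\'e's inequality, $\|E[m]\|_{L^\infty}\leq C\delta^{-2}\|\nabla_xm\|$. So, after enlarging $K$ once, $m^\tau$ obeys the bound \eqref{lin} with data $(\Pi h_0,F^\tau)$. Neither side of that bound depends on $\tau$. Step~1 and the second half of Step~3 above therefore apply unchanged. They show that \eqref{DD} is uniquely solvable, with the regularity stated in Theorem~\ref{t:limit}, and that its solution satisfies
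\begin{equation}\label{mbound}
\nrm{m^\tau}\leq2\|\Pi h_0\|,\qquad G[m]\in L^2(\R_+\times\T^2).
\end{equation}

We first pass to the limit in the linear problem. The initial layer is
\[
\ell_\tau(t)=e^{-tA^*A/\tau}(h_0-\Pi h_0),\qquad\text{so that}\quad\Pi\ell_\tau=0,\quad\|\ell_\tau(t)\|\leq e^{-t/\tau}\|h_0-\Pi h_0\|.
\]

\begin{lemma}\label{l:limit}
Let $h_0\in\cH_0$ and $F\in L^2(\R_+\times\T^2)$, and let $m$ solve \eqref{heat}. Then
\[
\nrm{\Lambda(h_0,F^\tau)-m^\tau-\ell_\tau}\xrightarrow[\tau\to0]{}0.
\]
\end{lemma}

\begin{proof}
The expression inside the norm is linear in $(h_0,F)$ and, by \eqref{lin}, bounded uniformly in $\tau\leq\tau_0$. It suffices to treat the following two families of data, whose span is dense.

\smallskip
\emph{Microscopic data.} Let $F=0$ and let $h_0$ be the product of a smooth function of $x$ and a Hermite polynomial of degree $d\geq1$. Then $m=0$, $\ell_\tau=e^{-dt/\tau}h_0$ and $Bh_0\in\cH_0$. By Duhamel's formula,
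\[
\big(\ell_\tau-\Lambda(h_0,0)\big)(t)=\int_0^te^{-dr/\tau}\,\Lambda(Bh_0,0)(t-r)\dd r.
\]
By Minkowski's inequality and \eqref{lin}, the norm of this difference is at most $\tau\|Bh_0\|$.

\smallskip
\emph{Macroscopic data.} Let $h_0=h_0(x)$ be smooth and $F\in\cC_c^\infty((0,\infty)\times\T^2)$. Then $\partial_sm$ solves \eqref{heat} with datum $-D^*\cdot\nabla_xh_0\in\cH_0$ and source $\partial_sF$. By \eqref{heatenergy}, both $m$ and $\partial_sm$ lie in $L^2(\R_+;H^1)$. The equation then gives $\Delta_xm\in L^2(\R_+\times\T^2)$. Hence
\[
q:=F-\nabla_xm\in H^1(\R_+\times\T^2)\subset\cC_b(\R_+;L^2).
\]
We have $\partial_sm=D^*\cdot q$ and
\[
A^*A(v\cdot q)=v\cdot q,\qquad B(v\cdot q)+D^*\cdot q=A^*\cdot\big((v\cdot\nabla_x)q\big).
\]
Substituting in \eqref{frozen}, we find the exact identity
\[
(m+\tau\,v\cdot q)^\tau=\Lambda\Big(h_0+\tau\,v\cdot q(0),\ \big(F+\tau(v\cdot\nabla_x)q+\tau^2\partial_sq\big)^\tau\Big).
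\]
As $E[v\cdot q]=0$, the bound \eqref{lin} gives $\nrm{\Lambda(h_0,F^\tau)-m^\tau}=O(\tau)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:limit}.}
Let $\ras=\rinf(1+m)$, $F=G[m]$ and $z=m^\tau+\ell_\tau$. The two terms of $z$ are orthogonal in $\cH$ and $E[\ell_\tau]=0$. So \eqref{mbound} gives $z\in X$, and $G[z]=F^\tau+\ell_\tau E[m^\tau]$. Since $h=\Lambda(h_0,G[h])$,
\[
h-z=\Lambda\big(0,G[h]-G[z]\big)+\Lambda\big(0,\ell_\tau E[m^\tau]\big)+\big(\Lambda(h_0,F^\tau)-z\big).
\]
By \eqref{lin} and \eqref{bilin}, the first term has norm at most $\frac12\nrm{h-z}$. The squared norm of the second is at most
\[
\|h_0\|^2\int_0^\infty e^{-2s/\tau^2}\|E[m(s)]\|_{L^\infty}^2\dd s,
\]
which tends to $0$ by dominated convergence. The third tends to $0$ by Lemma~\ref{l:limit}. Hence $\nrm{h-z}\to0$. This proves \eqref{expansion}, because $\finf\ell_\tau(t)=\fFP(t/\tau)-\rho_0M$.

Part (i) restates Theorem~\ref{t:main}. Integrating \eqref{expansion} in $v$ gives the convergence in (ii). Next, \eqref{equiv}, \eqref{Gauss}, \eqref{energy} and the bound $S\leq2\|h_0\|$ of Step~2 give
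\[
\int_0^\infty\|f-\rho M\|_{\LM}^2\dd t\leq2\int_0^\infty\|Ah\|^2\dd t\leq16\,\tau\,\|f_0-\finf\|_{\LM}^2.
\]
Rescaling time yields the inequality in (ii). In cases (iii)--(v) we have $\tau\tref\to0$. By \eqref{expansion} and the continuity of $\ras$ at $0$,
\[
\fref(t)-\fFP(\tref\,t/\tau)\longrightarrow0
\]
uniformly for bounded $t$. This is (iv). Parts (iii) and (v) follow, since $\fFP(t)$ tends to $\rho_0M$ as $t\to\infty$ and to $f_0$ as $t\to0$.\qed

\end{document}
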